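\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of simply normal $\beta$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta_T\approx 1.80194$ be the root of $x^3-x^2-2x+1$ in $(1,2)$. Baker and Kong
showed that if $1<\beta\le\beta_T$, then each point of $(0,\frac{1}{\beta-1})$ admits a
simply normal $\beta$-expansion. By work of Jordan, Shmerkin and Solomyak, this range of
bases cannot be enlarged. We give a short, self-contained proof of the theorem of Baker
and Kong which treats all these bases at once and needs nothing from the theory of
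unique expansions. It also gives a rate: among the first $n$ digits of the expansion we
construct, the numbers of ones and zeros differ by $O(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The study of expansions in non-integer bases goes back to R\'enyi \cite{Renyi} and Parry
\cite{Parry}. In such a base a number usually has many expansions, and one can try to use
this freedom to prescribe the statistics of its digits. This paper concerns the most
basic requirement of this kind, that zeros and ones should occur equally often.

Fix $\beta\in(1,2)$. A \emph{$\beta$-expansion} of a real number $x$ is a sequence
$(\epsilon_i)\in\{0,1\}^{\mathbb N}$ with
\[
x=\sum_{i=1}^\infty\frac{\epsilon_i}{\beta^i}.
\]
The numbers that have one form the interval $[0,\frac1{\beta-1}]$, whose endpoints have
only the constant expansions. There is a continuum of expansions for every interior point
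when $\beta<\frac{1+\sqrt5}{2}$ \cite{EJK}, and for almost every point whatever the value
of $\beta$ \cite{Sid}.

We write $|w|$ for the length of a finite word $w$ of zeros and ones, and define its
\emph{discrepancy} by
\[
D(w):=\#\{i:w_i=1\}-\#\{i:w_i=0\}.
\]
A sequence $(\epsilon_i)$ is \emph{simply normal} if each digit has limiting frequency
$1/2$, that is, if $D(\epsilon_1\ldots\epsilon_n)/n\to0$. Let $\beta_T\approx1.80194$
denote the only root of $x^3-x^2-2x+1$ in $(1,2)$. The following theorem is due to Baker
\cite{Bak} for bases below the Komornik--Loreti constant $\beta_{KL}\approx1.78723$, and
to Baker and Kong \cite{BK} in full.

\begin{theorem}\label{thm:BK}
If $1<\beta\le\beta_T$ and $0<x<\frac1{\beta-1}$, then at least one $\beta$-expansion of
$x$ is simply normal.
\end{theorem}

The constant $\beta_T$ is optimal, by a result of Jordan, Shmerkin and Solomyak
\cite[Lemma~2.3]{JSS} that we quote only for context.

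\begin{theorem}\label{thm:JSS}
If $\beta_T<\beta<2$, then some point of $(0,\frac1{\beta-1})$ has exactly one
$\beta$-expansion and has no simply normal $\beta$-expansion.
\end{theorem}

Later work on digit frequencies, such as \cite{BakE,Li}, quotes Theorem~\ref{thm:BK} from
\cite{Bak,BK}, and we know of no other proof. That proof treats $(1,\beta_{KL})$,
$[\beta_{KL},\beta_T)$ and $\beta_T$ separately. It follows an orbit from one visit to
the switch region $[\frac1\beta,\frac1{\beta(\beta-1)}]$, where both digits are
available, to the next. To describe what happens in between, it covers the relevant
points by Thue--Morse intervals, using the structure of the set of bases in which $1$ has
a unique expansion and the frequency result for unique expansions in \cite{JSS}. Here we
prove the following quantitative form of Theorem~\ref{thm:BK} directly.

\begin{theorem}\label{thm:main}
For $1<\beta\le\beta_T$, every $x\in(0,\frac1{\beta-1})$ has a $\beta$-expansion
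$(\epsilon_i)$ with $D(\epsilon_1\ldots\epsilon_n)=O(\sqrt n)$. In particular, this
expansion is simply normal.
\end{theorem}

We build the expansion from the words $01$, $011(01)^j$, $10^{k+1}$ and their
reflections. Several ingredients come from the earlier proofs. Returning to the interval
$O_\beta$ of Section~\ref{sec:prelim} with a surplus of a chosen digit is Baker's method
for $\beta<\frac{1+\sqrt5}2$ \cite{Bak}. The words above all occur in \cite{BK}, where
$011(01)^j$ is used at $\beta=\beta_T$, and so does the idea of choosing a word according
to the sign of the current discrepancy.

Two observations make the present proof short. First, one of these words leads from any
point of $O_\beta$ back to $O_\beta$, so we never need to know whether or when an orbit
meets the switch region. Second, if $j$ is the absolute value of the current discrepancy,
then the square of the discrepancy grows at most linearly. This standard type of estimate
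replaces the passage through a sequence of scales used in \cite{BK} at $\beta=\beta_T$.

Section~\ref{sec:prelim} fixes notation and records two elementary facts, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:examples}, which is not needed for that proof, discusses the rate
$\sqrt n$ and ends with a question.

\section{Preliminaries}\label{sec:prelim}

Let $T_0(y)=\beta y$ and $T_1(y)=\beta y-1$, regarded as maps of $\mathbb R$. For a word
$w=w_1\ldots w_n$ put $T_w:=T_{w_n}\circ\cdots\circ T_{w_1}$, so that
\begin{equation}\label{eq:remainder}
x=\sum_{i=1}^{n}\frac{w_i}{\beta^i}+\frac{T_w(x)}{\beta^{n}}.
\end{equation}
We write $w^j$ for $j$ consecutive copies of $w$. As in \cite{Bak,BK}, we work with the
interval
\[
O_\beta:=[a,b],\qquad\text{where}\quad a:=\frac1{\beta^2-1},\quad
b:=\frac{\beta}{\beta^2-1}.
\]
We have $T_0(a)=b$ and $T_1(b)=a$. Thus $T_{01}$ fixes $a$ and $T_{10}$ fixes $b$, and
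both maps are affine with slope $\beta^2$.

The two digits play symmetric roles. Let $\overline y:=\frac1{\beta-1}-y$, and let
$\overline w$ be the word obtained from $w$ by exchanging zeros and ones. Since
$T_1(\overline y)=\overline{T_0(y)}$ and $a+b=\frac1{\beta-1}$, we have
\begin{equation}\label{eq:symmetry}
T_{\overline w}(\overline y)=\overline{T_w(y)},\qquad D(\overline w)=-D(w),\qquad
y\in O_\beta\iff\overline y\in O_\beta.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\beta\in(1,2)$.
\begin{enumerate}
\item If $0<y\le b$, then $\beta^ky\in O_\beta$ for some integer $k\ge0$.
\item If $\beta\le\beta_T$, then $\beta-1\le b$, with equality only for $\beta=\beta_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the least $k\ge0$ with $\beta^ky\ge a$ and recall that $b=\beta a$. For
(2), note that $(\beta^2-1)(\beta-1-b)=\beta^3-\beta^2-2\beta+1$. This cubic is negative
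at $1$, and hence on $[1,\beta_T)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\beta\in(1,\beta_T]$ and define $c$ by $\beta^c=\beta^2/(\beta-1)$. Note that $c>2$.
The next proposition is one step of the construction. In it, $y$ stands for the current
point of the orbit and $d$ for the discrepancy of the digits chosen so far.

\begin{proposition}\label{prop:step}
For every $y\in O_\beta$ and $d\in\mathbb Z$ there is a non-empty word $w$ such that
\[
T_w(y)\in O_\beta,\qquad |w|\le 2|d|+c+2,\qquad (d+D(w))^2\le d^2+c|w|.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:symmetry} we may assume that $d\ge0$. Write $T_{01}(y)=b+t$. The choice of
$w$ depends on the size of $t$.

\smallskip
\noindent\textbf{Case 1: $t\le0$.} Take $w=01$. Then $a=T_{01}(a)\le T_w(y)\le b$,
$|w|=2$ and $D(w)=0$.

\smallskip
\noindent\textbf{Case 2: $0<\beta^{2d+1}t\le b-a$.} Take $w=011(01)^d$. Since
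$T_1(b+t)=a+\beta t$ and $T_{01}$ fixes $a$,
\[
T_w(y)=a+\beta^{2d+1}t\in O_\beta.
\]
Here $|w|=2d+3$ and $D(w)=1$, so $(d+D(w))^2-d^2=2d+1\le c|w|$.

\smallskip
\noindent\textbf{Case 3: $\beta^{2d+1}t>b-a$.} By Lemma~\ref{lem:basic}(2),
\[
b=T_{10}(b)\ge T_{10}(y)=T_{01}(y)-(\beta-1)\ge T_{01}(y)-b=t>0.
\]
So Lemma~\ref{lem:basic}(1) gives $k\ge0$ with $\beta^kT_{10}(y)\in O_\beta$. Take
$w=10^{k+1}$, so that $T_w(y)\in O_\beta$. From $\beta^kt\le T_w(y)\le b$ we obtain
\[
\beta^k\le\frac bt<\frac{\beta^{2d+1}b}{b-a}=\frac{\beta^{2d+2}}{\beta-1}=\beta^{2d+c}.
\]
Hence $|w|=k+2<2d+c+2$. Finally $D(w)=-k$, so
$(d+D(w))^2-d^2=k(k-2d)\le ck\le c|w|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:basic}(1) and \eqref{eq:symmetry}, some word $v$ of the form $0^k$ or
$1^k$ satisfies $T_v(x)\in O_\beta$. By \eqref{eq:remainder}, placing $v$ in front of an
expansion of $T_v(x)$ gives an expansion of $x$, and this does not affect the bound
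$O(\sqrt n)$. We may therefore assume that $x\in O_\beta$.

Let $u_0$ be the empty word. Given $u_m$, let $u_{m+1}:=u_mw$, where $w$ is provided by
Proposition~\ref{prop:step} for $y=T_{u_m}(x)$ and $d=D(u_m)$. By induction, for all $m$,
\[
T_{u_m}(x)\in O_\beta\qquad\text{and}\qquad D(u_m)^2\le c|u_m|.
\]
Let $(\epsilon_i)$ be the sequence having every $u_m$ as a prefix. As the points
$T_{u_m}(x)$ are bounded, \eqref{eq:remainder} shows that $(\epsilon_i)$ is a
$\beta$-expansion of $x$. If $|u_m|\le n<|u_{m+1}|$, then
\begin{equation}\label{eq:bound}
|D(\epsilon_1\ldots\epsilon_n)|\le|D(u_m)|+|u_{m+1}|-|u_m|\le3|D(u_m)|+c+2
\le3\sqrt{cn}+c+2.
\end{equation}
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:BK}.
\end{proof}

\section{Bounded discrepancy and an example}\label{sec:examples}

Below $\beta_T$, Case 2 can be dropped and the discrepancy stays bounded. The
corresponding construction in \cite{BK} also keeps the discrepancy bounded.

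\begin{proposition}\label{prop:bounded}
For $1<\beta<\beta_T$, every $x\in(0,\frac1{\beta-1})$ has a $\beta$-expansion
$(\epsilon_i)$ for which $D(\epsilon_1\ldots\epsilon_n)$ is bounded.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(2), $\gamma:=b-(\beta-1)>0$. Put $L:=\log_\beta(b/\gamma)>0$.
Let $y\in O_\beta$ and write $T_{01}(y)=b+t$. If $t\le0$, then $T_{01}(y)\in O_\beta$.
Otherwise $T_{10}(y)=t+\gamma\in(\gamma,b]$, so $T_{10^{k+1}}(y)\in O_\beta$ for some
$0\le k<L$. Thus a word of length at most $L+2$ and discrepancy in $[-L,0]$ leads from
$y$ back to $O_\beta$. By \eqref{eq:symmetry}, so does a word of length at most $L+2$ and
discrepancy in $[0,L]$.

Repeat the proof of Theorem~\ref{thm:main}, using the first of these words when
$D(u_m)\ge0$ and the second otherwise. Then $|D(u_m)|\le L$ for all $m$, and so
$|D(\epsilon_1\ldots\epsilon_n)|\le2L+2$ for $x\in O_\beta$.
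\end{proof}

The bound \eqref{eq:bound} is uniform over $x\in O_\beta$. The following example shows
that for $\beta=\beta_T$ no uniform bound of order $o(\sqrt n)$ is possible.

\begin{example}\label{ex:sharp}
Let $\beta=\beta_T$, so that $b=\beta-1$. Numerically,
\[
a\approx0.445,\qquad \frac1\beta\approx0.555,\qquad
\frac1{\beta(\beta-1)}\approx0.692,\qquad b\approx0.802.
\]
Every expansion of a point below $\frac1\beta$ starts with $0$, and every expansion of a
point above $b$ starts with $1$. Fix $j\ge1$, let $w=011(01)^j$ and $\ell=|w|=2j+3$, and
put
\[
x:=\frac1\beta+s,\qquad\text{where}\quad s:=\frac{\beta^{-1}-a}{\beta^\ell-1}.
\]
Then $x\in O_\beta$ and $0<\beta^\ell s=x-a<0.22$. Moreover $T_{01}(x)=b+\beta^2s$ and
$T_{011(01)^i}(x)=a+\beta^{2i+3}s$ for $i\ge0$. In particular $T_w(x)=x$.

For $0\le i<j$ we have $T_{011(01)^i}(x)<a+0.22\beta^{-2}<\frac1\beta$, while $T_0(x)$,
$T_{01}(x)$ and $T_{011(01)^i0}(x)$ exceed $b$. So an expansion of $x$ that starts with
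$0$ must start with $w$. For $0\le i<\ell$ we have
$T_{10^i}(x)=\beta^{i+1}s<\frac1\beta$, so an expansion that starts with $1$ must start
with $10^\ell$.

Since $T_w(x)=x$, every expansion of $x$ therefore starts with $w^j$ or with
$w^i10^\ell$ for some $0\le i<j$. These words have length at most $j\ell+1\le6j^2$, and
their discrepancies are $j$ and $i+1-\ell<-j$. Hence every expansion $(\epsilon_i)$ of
$x$ satisfies $|D(\epsilon_1\ldots\epsilon_n)|\ge j$ for some $n$ with $j\le n\le6j^2$.
\end{example}

The point $x$ in Example~\ref{ex:sharp} depends on $j$, so the example does not settle
the following question.
\begin{itemize}
\item[{\bf Q.}] Does Proposition~\ref{prop:bounded} remain true for $\beta=\beta_T$, with
a bound depending on $x$?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{Bak} S. Baker, \emph{Digit frequencies and self-affine sets with non-empty
interior}, Ergodic Theory Dynam. Systems \textbf{40} (2020); arXiv:1701.06773.

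\bibitem{BakE} S. Baker, \emph{Exceptional digit frequencies and expansions in
non-integer bases}, Monatsh. Math. \textbf{190} (2019); arXiv:1711.10397.

\bibitem{BK} S. Baker and D. Kong, \emph{Numbers with simply normal $\beta$-expansions},
Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 171--192; arXiv:1707.01013.

\bibitem{EJK} P. Erd\H{o}s, I. Jo\'o and V. Komornik, \emph{Characterization of the
unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and related problems}, Bull. Soc. Math.
France \textbf{118} (1990), 377--390.

\bibitem{JSS} T. Jordan, P. Shmerkin and B. Solomyak, \emph{Multifractal structure of
Bernoulli convolutions}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011),
521--539; arXiv:1011.1938.

\bibitem{Li} Y.-Q. Li, \emph{Digit frequencies of beta-expansions}, Acta Math. Hungar.
\textbf{162} (2020), 403--418; arXiv:1910.03292.

\bibitem{Parry} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math.
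Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

\bibitem{Renyi} A. R\'enyi, \emph{Representations for real numbers and their ergodic
properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem{Sid} N. Sidorov, \emph{Almost every number has a continuum of
$\beta$-expansions}, Amer. Math. Monthly \textbf{110} (2003), 838--842.

\end{thebibliography}

\end{document}
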